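# Counts of genus one curves with fixed markings in $\mathbb P^r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_{d,k}$ count plane curves of degree $d$ and genus one through $3d-k$ points whose source is fixed together with $k$ of the marked points. Cela, Dawson and Markwig expressed $T_{d,2}$ by Kontsevich's numbers and asked whether this is possible for all $k$. We show that it is. More generally, we give a closed formula in genus zero invariants for every projective space and arbitrary linear incidence conditions. The proof degenerates the fixed curve and determines a correction term, using piecewise polynomial functions on a fan of rooted metric trees.

## 1. Introduction

The number $N_d$ of rational plane curves of degree $d$ through $3d-1$ general points is computed by fixing the moduli of four marked points and letting them degenerate [KM94]. The same argument reduces *virtual* counts of maps from a fixed pointed genus one curve to genus zero. Virtual counts, however, include maps that contract the genus one component. This paper determines the actual counts.

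Fix $r\ge2$, $k\ge1$, a smooth complex curve $E$ of genus one and distinct points $p_1,\dots,p_k\in E$. Let $d\geq1$ and $n\ge k$, and let $\Lambda_1,\dots,\Lambda_n\subset\mathbb P^r$ be general linear subspaces whose codimensions satisfy
$$c_1+\dots+c_n=\nu:=(r+1)d+n-k. \tag{1}$$
We denote by $T_d(c_1,\dots,c_k\mid c_{k+1},\dots,c_n)$ the number of tuples $(f,x_1,\dots,x_n)$, where $f:E\to\mathbb P^r$ has degree $d$, the $x_i\in E$ are distinct, $x_i=p_i$ for $i\le k$, and $f(x_i)\in\Lambda_i$ for all $i$. We set it to $0$ if (1) fails.

For $r=2$ and point conditions we have $n=3d-k$, and we write $T_{d,k}$. These are the numbers of [CDM26, section 1.2], since every solution meets three general lines transversally. (For $k=1$ we count maps and do not divide by the automorphisms of $(E,p_1)$.) After corollary 1.9 of [CDM26] it is asked whether $T_{d,k}$ can be expressed by the $N_d$ for all $1\le k\le n$.

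To state the answer, let $H$ be the hyperplane class, $\mathbf t=\sum_{c=0}^r t_cH^c$ and $\partial_c=\partial/\partial t_c$. Let $P_c$ be big quantum multiplication by $H^c$ at $\mathbf t$, with degree variable $q$. Givental's $J$-function is
$$J=1+\frac{\mathbf t}{z}+\sum_{\delta>0\text{ or }m\ge2}\frac{q^\delta}{m!}\,\mathrm{ev}_{\bullet*}\left(\frac{\prod_{i=1}^m\mathrm{ev}_i^*\mathbf t}{z(z-\psi_\bullet)}\cap[\overline M_{0,m+1}(\mathbb P^r,\delta)]\right),$$
where $\bullet$ is the last marking and we expand in $1/z$. Both $P_c$ and $J$ involve only genus zero invariants.

**Theorem 1.1.** *For $d\ge1$, the number $T_d(c_1,\dots,c_k\mid c_{k+1},\dots,c_n)$ is the coefficient of $q^d$ in*
$$\partial_{c_{k+1}}\cdots\partial_{c_n}\left(\operatorname{Tr}(P_{c_1}\cdots P_{c_k})-[z^0]\int_{\mathbb P^r}\frac{(z+H)^{r+1}}{z}\prod_{i=1}^k z\,\partial_{c_i}\log J\right)\Bigg|_{\mathbf t=0}.$$
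*In particular, it is the same for all smooth pointed curves $(E,p_1,\dots,p_k)$.*

For the plane, put $F=\sum_{d\ge1}N_d\,q^d\,y^{3d-1}/(3d-1)!$. Write $'$ for $\partial/\partial y$ and $\theta$ for $q\,\partial/\partial q$.

**Corollary 1.2.** *For every $k\ge1$ we have*
$$\sum_{3d\ge2k}T_{d,k}\,\frac{q^d\,y^{3d-2k}}{(3d-2k)!}=\operatorname{Tr}\begin{pmatrix}0&\theta F''&F'''\\0&\theta^2F'&\theta F''\\1&0&0\end{pmatrix}^{k}-G_k,$$
*where $G_1=3\theta F'-2F'$, $G_2=2(\theta F')^2$, $G_3=3(F'')^2$ and $G_k=0$ for $k\ge4$.*

The case $k=1$ is due to Pandharipande for the plane [Pan97] and to Ionel for all $r$ [Ion98]. See [KM09] and [LR18] for tropical approaches. The numbers $T_{d,2}$ are computed in [CDM26, theorem 1.8]. At the other extreme, $k=n$, one obtains the geometric Tevelev degrees studied in [FL23] and [Lia24]. As far as we know, the remaining cases were open.

We compute the virtual count at two points of $\overline M_{1,k}$. At a cycle of rational curves it equals the trace. At $(E,p_1,\dots,p_k)$ it equals the actual count plus a correction term. Comparisons of this kind go back to [Ion98], and Zinger found the corresponding correction for descendant invariants without fixed moduli [Zin08]. We use the local equations of Hu and Li [HL10] to write the correction as a Segre class of a monomial ideal (see [Alu13] for such classes in general). The main step is to expand this class over the ways of cutting a rooted tree. The argument depends on all obstructed maps having a contracted genus one component, so it does not cover general toric targets or higher genus.

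Section 2 derives the correction term. Section 3 evaluates it and proves theorem 1.1 and corollary 1.2.

## 2. A splitting formula with a correction term

Chow groups have rational coefficients. In this section we fix $d\geq 1$ and $c_1,\dots,c_n$ satisfying (1). We write $T$ for the count and $\gamma=\prod_i\mathrm{ev}_i^*H^{c_i}$.

**Notation 2.1.** Let $M$ be the fibre of $\overline M_{1,n}(\mathbb P^r,d)\to\overline M_{1,k}$ over the point $\operatorname{Spec}\mathbb C\to \overline M_{1,k}$ given by $(E,p_1,\dots,p_k)$. The source of a map in $M$ consists of a component identified with $E$, called the *core*, and of rational trees attached to it. For $i\le k$, the marking $x_i$ is either $p_i$ or lies on a tree attached at $p_i$.

The dual graph $\Gamma$ is thus a tree rooted at the core, with markings and a degree at each vertex. We use the word *beyond* with respect to this root.

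Let $\mathfrak M$ be the Artin stack of these marked sources with their degrees. It is smooth of dimension $n-k$. On a smooth chart around a curve with tree $\Gamma$, the smoothing parameters $\zeta_e$ of the nodes are part of a coordinate system. For a vertex $v$, let $\zeta_{[v]}$ be the product of the $\zeta_e$ along the path from the core to $v$.

The obstruction theory $R\pi_*f^*T_{\mathbb P^r}$ relative to $\mathfrak M$ defines a class $[M]^{\rm vir}$ of dimension $\nu$. It is the Gysin pull-back of the usual virtual class ([Beh97], [BF97, proposition 7.2]). Put $V=\int_{[M]^{\rm vir}}\gamma$.

**Lemma 2.2.** *The number $V$ is the coefficient of $q^d$ in $\partial_{c_{k+1}}\cdots\partial_{c_n}\operatorname{Tr}(P_{c_1}\cdots P_{c_k})|_{\mathbf t=0}$.*

*Proof.* The class $\gamma\cap[\overline M_{1,n}(\mathbb P^r,d)]^{\rm vir}$ pushes forward to $V\cdot[\overline M_{1,k}]$. We may therefore compute $V$ at any point of $\overline M_{1,k}$. Take a cycle of $k$ rational curves with one marking each. By the splitting axioms [Beh97], we distribute the degree and the other markings over the $k$ curves and insert the diagonal at each node. The $i$-th curve contributes the matrix of $P_{c_i}$, and contracting around the cycle gives the trace. ∎

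Let $\eta$ be the pull-back of a nonzero regular differential on $E$ to the universal curve, viewed as a section of the relative dualizing sheaf $\omega$.

**Lemma 2.3.** *Near a smooth point of the component $v$, the section $\eta$ is $\zeta_{[v]}$ times a generator of $\omega$.*

*Proof.* Over a smooth chart the universal curve has smooth total space. The zero set of $\eta$ is the union of the divisors $Y_e$, where $Y_e$ is the part of the curve beyond the node $e$, over $\{\zeta_e=0\}$.

To find the multiplicity of $Y_e$, work over a general point of $\{\zeta_e=0\}$. Write the node as $uw=\zeta_e$, with $u$ a coordinate on the core, and write $\eta=g\,du/u$. The function $g$ vanishes on $Y_e=\{u=0\}$, and its restriction to the core has a simple zero at the node. So $g$ is $u$ times a unit, and the multiplicity is one.

Near a smooth point of $v$, the divisor $Y_e$ is $\{\zeta_e=0\}$ if $v$ is beyond $e$, and is empty otherwise. ∎

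The next lemma is a marked version of the local equations in [HL10]. We include its proof.

**Lemma 2.4.** *Let $f\in M$, and let $S\to\mathfrak M$ be a smooth chart around its source. Let $v_1,\dots,v_h$ be the vertices of positive degree that are not beyond another such vertex. Étale locally at $f$, the space $M\times_{\mathfrak M}S$ is cut out in a smooth $S$-scheme $A$ of relative dimension $(r+1)d+r$ by*
$$\sum_{i=1}^h\zeta_{[v_i]}\,w_{ij}=0,\qquad j=1,\dots,r, \tag{2}$$
*where the functions $w_{ij}$ define a smooth map $A\to S\times\mathbb A^{hr}$.*

*Proof.* Choose a hyperplane whose preimage consists of $d$ distinct smooth unmarked points. Étale locally, a nearby map is given by $d$ such points $q_\alpha$ and by functions $f_1,\dots,f_r$ with at most simple poles at the $q_\alpha$. The exact sequence
$$0\to\pi_*\mathcal O\to\pi_*\mathcal O\big(\textstyle\sum q_\alpha\big)\to\bigoplus_\alpha\mathcal O(q_\alpha)|_{q_\alpha}\to R^1\pi_*\mathcal O$$
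holds after any base change. So $f_j$ is given by its value at $x_1$ and its polar parts $u_{\alpha j}$, subject to the vanishing of their image in $R^1\pi_*\mathcal O$.

This line bundle is dual to $\pi_*\omega$, which is generated by $\eta$. By lemma 2.3, in suitable trivializations the condition reads $\sum_\alpha\zeta_{[v(\alpha)]}u_{\alpha j}=0$, where $v(\alpha)$ is the component containing $q_\alpha$.

Let $A$ parametrize the points, values and polar parts. Its relative dimension is $d+r(d+1)$. Each $q_\alpha$ lies on or beyond exactly one $v_i$. Let $w_{ij}$ be the sum of $(\zeta_{[v(\alpha)]}/\zeta_{[v_i]})u_{\alpha j}$ over these $\alpha$. One of them lies on $v_i$ itself and has coefficient $1$, so the $w_{ij}$ are part of a system of relative coordinates. ∎

**Notation 2.5.** The monomials $\zeta_{[v]}$, for $v$ of positive degree, generate an ideal sheaf $\mathcal I$ on $\mathfrak M$. These local ideals glue because inverting $\zeta_e$ corresponds to contracting $e$. Let $\mathfrak Z\subset\mathfrak M$ be the zero locus of $\mathcal I$, and let $Z=M\times_{\mathfrak M}\mathfrak Z$. Its points are the maps with contracted core. The image of the core defines a morphism $\mathrm{ev}_0:Z_{\rm red}\to\mathbb P^r$.

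The equations (2) vanish modulo $\mathcal I$. Hence $Z\to\mathfrak Z$ is smooth of relative dimension $(r+1)d+r$. Let $C$ be the pull-back to $Z$ of the normal cone of $\mathfrak Z$ in $\mathfrak M$. It has pure dimension $\nu+r$. Let $s_j\in A_{\nu+r-j}(Z)$ be the components of its Segre class, and put
$$s(z)=\sum_js_jz^{-j},\qquad e(z)=\sum_ic_i(T_{\mathbb P^r})z^{r-i}=\frac{(z+H)^{r+1}}z .$$
Finally, let $U$ be the set of points of $Z$ near which $Z\to M$ is an isomorphism. It is open in $M$.

**Lemma 2.6.** *Let $f\in M$ satisfy $f(x_i)\in\Lambda_i$ for all $i$. Then every edge of its tree has a marking beyond it. Moreover, either*

1. *the source is $E$, the space $M$ is smooth of dimension $\nu$ at $f$, and the conditions are transverse there, or*
2. *$f$ lies in $U$.*

*Proof.* We apply Kleiman's transversality theorem to the evaluation map to $(\mathbb P^r)^n$. In particular, the conditions miss any given locus of dimension less than $\nu$.

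Suppose an edge has no marking beyond it. By stability, the part beyond it has positive degree. Deleting that part and stabilizing gives a map of degree $d'<d$ satisfying the same conditions. Such maps form a space of dimension at most $(r+1)d'+r+n-k<\nu$. This follows from lemma 2.4 if $d'>0$, and is clear if $d'=0$. So there is no such edge.

Outside $Z$ we have $h=1$ and $\zeta_{[v_1]}=1$ in (2). Thus $M\setminus Z$ is smooth over $\mathfrak M$, of dimension $\nu$, and the maps with singular source form a divisor in it. This gives the first case.

Now consider the maps in $Z$ with a given tree $\Gamma$. This tree has at least $h$ edges, so by lemma 2.4 these maps form a locus of dimension at most $\nu+r-h$. Where the matrix $(w_{ij})$ has rank $h$, the equations (2) generate the ideal $\mathcal I$, so the map lies in $U$. The locus of smaller rank has codimension at least $r-h+1$. Hence $\dim(Z\setminus U)<\nu$, which gives the second case. ∎

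**Lemma 2.7.** *We have*
$$V=T+[z^0]\int_Z\gamma\cdot\mathrm{ev}_0^*e(z)\cap s(z).$$

*Proof.* Since $Z\to\mathfrak Z$ is smooth and $\chi(f^*T_{\mathbb P^r})=(r+1)d$, the sheaf $\mathrm{Ob}=R^1\pi_*f^*T_{\mathbb P^r}$ is locally free of rank $r$ on $Z$. If the core maps to $x$, the dual fibre $H^0(f^*\Omega_{\mathbb P^r}\otimes\omega)$ contains $\Omega_{\mathbb P^r,x}\otimes\eta$, and so equals it. Evaluation at a general point of the core therefore identifies $\mathrm{Ob}$ with $\mathrm{ev}_0^*T_{\mathbb P^r}$ on $Z_{\rm red}$.

On $U$, the map $M\to\mathfrak M$ is a smooth map to $\mathfrak Z$ followed by the embedding of $\mathfrak Z$. Its intrinsic normal cone is locally the quotient of $C$ by the trivial action of $T_{U/\mathfrak Z}$. So $C$ embeds in $\mathrm{Ob}$ over $U$, and the virtual class is its intersection with the zero section. By [Ful98, example 4.1.8], this is the restriction to $U$ of
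$$\xi=\{c(\mathrm{Ob})\cap s(C)\}_\nu=[z^0]\big(\mathrm{ev}_0^*e(z)\cap s(z)\big)\in A_\nu(Z).$$

Compute $V$ as a refined intersection with $\prod\Lambda_i$. By lemma 2.6, the solution set is the disjoint union of two open parts. The first consists of $T$ reduced points, and they have no automorphisms because the core is identified with $E$. The second is the set of all solutions in $Z$. It lies in $U$, so it contributes $\int_\xi\gamma$. ∎

It remains to compute $s(z)$. By lemma 2.6 we need it only on the open substacks $\mathfrak M^\circ$ and $Z^\circ$ where every edge has a marking beyond it.

**Notation 2.8.** Label an edge by the set of markings and the total degree beyond it. On $\mathfrak M^\circ$, stability implies that distinct edges have distinct labels. The set of labels also determines the tree. Thus the boundary of $\mathfrak M^\circ$ is a simple normal crossings divisor $\bigcup_{\lambda\in L} D_\lambda$, indexed by the labels.

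Giving the edges lengths $l_e\ge0$ turns the trees into the cones of a fan $\Sigma\subset\mathbb R^L$. We write $\rho_v$ for the distance from the core to $v$. A piecewise polynomial function on $\Sigma$ is the restriction of a polynomial in the coordinates $l_\lambda$. It defines a Chow class by the substitution $l_\lambda\mapsto[D_\lambda]$ (see [Bri97]).

The same applies to the fibre $E[m]$ of $\overline M_{1,m}\to\overline M_{1,k}$, which is smooth of dimension $m-k$. On it we define
$$\beta_m=\prod_{v\to v'}\frac{z+\rho_v}{z+\rho_{v'}}\in A^*(E[m])[z^{-1}],$$
where the product runs over the edges, directed away from the core. Restricting $\eta$ to the $i$-th marking, lemma 2.3 gives
$$\psi_i=\rho_{v(i)}\quad\text{on }E[m], \tag{3}$$
where $v(i)$ is the vertex carrying that marking.

A *star* is a tree $\tau$ of $\Sigma$ whose core has degree $0$ and meets every edge. Let its edges $b$ have labels $(I_b,\delta_b)$, and let $m=m(\tau)$ be the number of edges and markings at its core. Put
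$$Z_\tau=E[m]\times{\prod_b}^{\mathbb P^r}\,\overline M_{0,I_b\cup\{\bullet\}}(\mathbb P^r,\delta_b),$$
where the fibre product is taken along the maps $\mathrm{ev}_\bullet$. Write $\psi_b$ for the class $\psi_\bullet$ on the factor $b$. Gluing gives a map $\iota_\tau:Z_\tau\to Z$. Over $Z^\circ$ it is an isomorphism onto the preimage of $\bigcap_b D_b$.

**Theorem 2.9.** *On $Z^\circ$ we have*
$$s(z)=\sum_{\tau\text{ star}}\iota_{\tau*}\left(\beta_{m(\tau)}\prod_{b\in\tau}\frac1{z-\psi_b}\cap[Z_\tau]\right).$$

*Proof.* Let $Y\subset\mathbb A^L$ be the toric variety of $\Sigma$, with torus $G=\mathbb G_m^L$. The divisors $D_\lambda$ define a smooth map $\mathfrak M^\circ\to[Y/G]$. The ideal $\mathcal I$ is the pull-back of the ideal sheaf on $Y$ generated by the same monomials. If $Y_0$ is its zero scheme, then $Z^\circ\to[Y_0/G]$ is smooth. So $s(z)$ is the flat pull-back of the equivariant Segre class of $Y_0$ in $Y$ (see [EG98]).

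A class in $A^G_*(Y_0)$ is determined by pushing it forward to $Y$ and restricting to the orbits. Indeed, suppose a class is supported on a closed union of orbits in which the orbit of $\Gamma$ is open. Its restriction to that orbit is a polynomial $g$ in the $l_e$, and its push-forward restricts to $g\prod_{e\in\Gamma}l_e$. If this is zero, then $g=0$, and by excision we may remove the orbit from the support. The claim follows by induction.

We may thus work on the affine space with coordinates $\zeta_e$, for a fixed tree $\Gamma$. For a monomial ideal $\mathcal J$, let $s(\mathcal J;z)\in\mathbb Q[l_e][[z^{-1}]]$ be the push-forward of its equivariant Segre class, with codimension $j$ weighted by $z^{-j}$. It equals $1$ for the zero ideal and $0$ for the unit ideal. We use two standard rules.

First, if $\mathcal J_1$ and $\mathcal J_2$ involve disjoint sets of variables, then the normal cone of their sum is a product. Hence
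$$s(\mathcal J_1+\mathcal J_2;z)=s(\mathcal J_1;z)\,s(\mathcal J_2;z).$$

Second, if $\mathcal J\ne0$, then $1-s(\mathcal J;z)$ is the push-forward of $z/(z+\Phi)$, where $\Phi$ is the exceptional divisor of the blow-up of $\mathcal J$. Passing to $\zeta_e\mathcal J$ replaces $\Phi$ by $\Phi+l_e$. Therefore
$$s(\zeta_e\mathcal J;z)=\frac{l_e+z\,s(\mathcal J;z+l_e)}{z+l_e}.$$
This also holds for $\mathcal J=0$.

Define ideals $\mathcal J_v$ recursively. Put $\mathcal J_v=(1)$ if $v$ has positive degree, and $\mathcal J_v=\sum_{e:v\to v'}\zeta_e\mathcal J_{v'}$ otherwise. At the core this is $\mathcal I$. Put $\sigma_v=s(\mathcal J_v;z+\rho_v)$. Then $\sigma_v=0$ if $v$ has positive degree. Otherwise the two rules give
$$\sigma_v=\prod_{e:v\to v'}\left(\frac{l_e}{z+\rho_{v'}}+\frac{z+\rho_v}{z+\rho_{v'}}\,\sigma_{v'}\right).$$
Expanding from the core, we obtain
$$s(\mathcal I;z)=\sum_R\ \prod_{v\to v'\text{ in }R}\frac{z+\rho_v}{z+\rho_{v'}}\ \prod_{b:\,v\to v'\text{ leaving }R}\frac{l_b}{z+\rho_{v'}}, \tag{4}$$
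where $R$ runs over the subtrees of degree $0$ containing the core.

Keeping only the edges that leave $R$ gives a bijection between these subtrees and the stars $\tau$ that are faces of $\Gamma$. The orbit closure of a star $\tau$ lies in $Y_0$. Its class restricts to $\prod_{b\in\tau}l_b$ if $\tau$ is a face of $\Gamma$, and to zero otherwise. The remaining factors in (4) are compatible with contracting edges not in $\tau$, so they define a class on this orbit closure. Hence the Segre class of $Y_0$ is the sum of these classes over all stars.

Finally, we pull back to $Z_\tau$. The first product in (4) becomes $\beta_m$. For a leaving edge $b:v\to v'$, let $\psi'_b$ be the cotangent class on the core side of the node. By (3) we have $\rho_v=\psi'_b$. The normal bundle of $D_b$ gives $l_b=-\psi'_b-\psi_b$. So $\rho_{v'}=\rho_v+l_b=-\psi_b$, as required. ∎

**Example 2.10.** Let the core be joined by an edge of length $l_0$ to a vertex of degree $0$, which is joined by edges of lengths $l_1,l_2$ to two vertices of positive degree. If the core has degree $0$, then $\mathcal I=\zeta_0(\zeta_1,\zeta_2)$, and (4) reads
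$$\frac{l_0}{z+l_0}+\frac z{z+l_0}\cdot\frac{l_1l_2}{(z+l_0+l_1)(z+l_0+l_2)}.$$
The first summand treats the curve as a core with one rational tail. The second treats it as a contracted genus one curve with two tails.

## 3. The proof of theorem 1.1

The factor $E[m]$ enters the correction term only through the following integral.

**Lemma 3.1.** *For $a\ge0$ we have*
$$\int_{E[k+a]}\beta_{k+a}=\frac{(-1)^a\,k(k+1)\cdots(k+a-1)}{z^a}.$$

*Proof.* The space $E[k]$ is a point and $\beta_k=1$. Let $\pi:E[m+1]\to E[m]$ forget the last marking, and put $B_m=\beta_m\prod_{i=1}^m(z+\psi_i)$. By (3), this class is given by the function
$$B_m=z\prod_v(z+\rho_v)^{o(v)-1},$$
where $o(v)$ is the number of markings and outgoing edges at $v$.

The boundary divisor $D_I$ with markings $I$ beyond the node pulls back to $D_I+D_{I\cup\{m+1\}}$. So $\pi^*$ acts on functions by forgetting the last marking of a metric tree. Let $v$ carry that marking. If $v$ remains stable, then $o(v)$ drops by one. Otherwise $o(v)=2$ and $v$ disappears. In both cases the other factors are unchanged. Hence $B_{m+1}=(z+\psi_{m+1})\,\pi^*B_m$, that is,
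$$\beta_{m+1}=\pi^*B_m\cdot\prod_{i=1}^m\frac1{z+\psi_i}.$$
The string equation gives
$$\pi_*\prod_{i=1}^m\frac1{z+\psi_i}=-\frac mz\prod_{i=1}^m\frac1{z+\psi_i}.$$
Therefore $\pi_*\beta_{m+1}=-(m/z)\beta_m$, and the lemma follows by induction. ∎

*Proof of theorem 1.1.* For a set $I$ of markings and a degree $\delta$, put
$$R(I,\delta)=\mathrm{ev}_{\bullet*}\left(\frac{\prod_{i\in I}\mathrm{ev}_i^*H^{c_i}}{z-\psi_\bullet}\cap[\overline M_{0,I\cup\{\bullet\}}(\mathbb P^r,\delta)]\right),\qquad R(\{i\},0)=H^{c_i}.$$
These classes are the Taylor coefficients of $z(J-1)$.

A star is the same as a partition of $\{1,\dots,n\}$ into parts $I_1\ni1,\dots,I_k\ni k$ and $a$ further unordered nonempty parts, together with degrees $\delta_j$ summing to $d$. The singletons of degree $0$ are the markings on the core, and the other parts are the edges.

Assume (1). The two sides of theorem 2.9 differ on $Z$ by a class supported on $Z\setminus Z^\circ$. By lemma 2.6, the integral of $\gamma$ over the resulting $\nu$-dimensional error term in lemma 2.7 is zero. We may therefore substitute theorem 2.9 into lemma 2.7. The maps $\mathrm{ev}_\bullet$ are smooth by homogeneity, so push-forward from their fibre product is multiplicative. With lemma 3.1 we get
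$$V-T=[z^0]\int_{\mathbb P^r}e(z)\sum_{\text{stars}}\frac{(-1)^ak(k+1)\cdots(k+a-1)}{z^a}\prod_{j=1}^{k+a}R(I_j,\delta_j). \tag{5}$$

On the other hand, the binomial series gives
$$\prod_{i=1}^kz\,\partial_{c_i}\log J=\Big(\prod_{i=1}^kz\,\partial_{c_i}J\Big)\sum_{a\ge0}\frac{(-1)^ak(k+1)\cdots(k+a-1)}{z^a}\cdot\frac{(z(J-1))^a}{a!}.$$
Apply $\partial_{c_{k+1}}\cdots\partial_{c_n}$, set $\mathbf t=0$ and take the coefficient of $q^d$. By the Leibniz rule, the result is the sum in (5), plus terms containing a factor $R(\emptyset,\delta)$ with $\delta>0$.

Each additional term contributes a multiple of an integral of $\gamma$ over a space defined like $Z_\tau$, but with an unmarked tail. By lemma 2.6, no point of such a space satisfies the incidence conditions, so the contribution is zero. Together with lemma 2.2, this proves the formula.

If (1) fails, both terms of the formula vanish, since they are sums of integrals of $\gamma$ over classes of dimension $\nu$. ∎

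**Remark 3.2.** We have $z\,\partial_r\log J=H^r+O(1/z)$ and $H^{2r}=0$. So the $k$-th power of this series is $O(z^{1-k})$. If the fixed markings carry point conditions, the correction therefore vanishes for all $k\ge r+2$.

*Proof of corollary 1.2.* Let $r=2$ and $\mathbf t=yH^2$. The displayed matrix is that of $P_2$ in the basis $1,H,H^2$. It remains to compute
$$G_k=[z^0]\int_{\mathbb P^2}(z^2+3zH+3H^2)\,A^k,\qquad A=z\,(\log J)'.$$

We use double brackets for the genus zero generating series at $\mathbf t$, and put $\Psi=\langle\!\langle\tau_1H^2\rangle\!\rangle$. The string, divisor and dilaton equations give
$$J=1+\frac{yH^2}z+\frac{F'+\theta F\cdot H}{z^2}+\frac{\Psi+(\ast)H+(yF'-2F)H^2}{z^3}+O(z^{-4}),$$
where $(\ast)$ denotes coefficients we do not need. Hence
$$A=H^2+\frac{F''+\theta F'\cdot H}z+\frac{\Psi'+(\ast)H-2F'H^2}{z^2}+O(z^{-3}).$$
We read off
$$G_1=3\theta F'-2F',\qquad G_2=(\theta F')^2+2\Psi',\qquad G_3=3(F'')^2,$$
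and $G_k=0$ for $k\ge4$.

The topological recursion relation gives
$$\Psi''=\sum_{c=0}^2\langle\!\langle H^2,H^c\rangle\!\rangle\langle\!\langle H^{2-c},H^2,H^2\rangle\!\rangle=\theta F'\cdot\theta F'',$$
since the terms with $c=0$ and $c=2$ vanish by the string equation. The series $\Psi$ contains only monomials $q^dy^{3d-3}$. So $\Psi'$ vanishes at $y=0$, as does $\theta F'$. Thus $2\Psi'=(\theta F')^2$, which gives the stated $G_2$. ∎

**Example 3.3.** For $k=1$, corollary 1.2 gives $T_{d,1}=2\binom{d-1}2N_d$, which is the formula of [Pan97]. For $k=2$ and $k=3$ it gives, with all $d_i>0$,
$$T_{d,2}=2N_d+\sum_{d_1+d_2=d}d_1d_2(d_1d_2-2)\binom{3d-4}{3d_1-2}N_{d_1}N_{d_2},$$
$$T_{d,3}=\sum_{d_1+d_2+d_3=d}(3d-6)!\prod_{i=1}^3\frac{d_i^2N_{d_i}}{(3d_i-2)!}+3\sum_{d_1+d_2=d}(d_1d_2-1)\binom{3d-6}{3d_1-3}N_{d_1}N_{d_2}.$$
The first values are:

| $d$ | $k=1$ | $2$ | $3$ | $4$ | $5$ | $6$ | $7$ |
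|---|---|---|---|---|---|---|---|
| 3 | 24 | 24 | 12 | 4 | | | |
| 4 | 3720 | 2376 | 684 | 116 | 15 | 3 | |
| 5 | 1047648 | 473808 | 94968 | 11296 | 980 | 78 | 7 |

The column $k=2$, together with the next value $T_{6,2}=180008256$, agrees with the table in [CDM26].
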